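\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\d{\mathrm d}\def\e{\mathrm e}\def\E{\mathrm E}\def\1{{\bf 1}}
\def\la{\lambda}\def\ep{\epsilon}\def\cK{\mathcal K}\def\cR{\mathcal R}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}
\def\wh{\widehat}\def\ls{\lesssim}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\def\pf{\noindent{\it Proof. }}\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Edge effects for linear random fields on curved regions:\\
the sharp range of the area law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We study sums of a linear random field on $\Z^\nu$, $\nu\ge2$, over dilations of smooth, positively curved convex bodies. Nothing is assumed about the form or the absolute summability of the moving-average coefficients. If the spectral density $f$ belongs to $L^p$ with $p>p_*=\nu(\nu+1)/(3\nu-1)$, then the variance has the order of the surface area if and only if $\int f(\theta)|\theta|^{-\nu-1}\d\theta<\infty$. In that case the limit is an explicit white noise on the boundary. Every possible scaling limit is shown to be of bulk type or of edge type. The exponent $p_*$ is sharp for bodies with $C^2$ boundary, in every dimension. The main tool is a loss-free $L^r$ estimate for the Dirichlet kernel of a convex body in the sharp range $r<2\nu(\nu+1)/(\nu-1)^2$. We also find the anisotropic limits of negatively dependent fields with power-law coefficients and arbitrary dependence axes. Away from boundary values of the parameters, this confirms a conjecture of Surgailis (2020).
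\end{quote}

\section{Introduction}

A {\it linear random field} (RF) on $\Z^\nu$, $\nu\ge2$, is a moving average
\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^\nu}a(t-s)\varepsilon(s),\qquad 0<\sum_t a(t)^2<\infty,
\end{equation}
of i.i.d.\ variables with mean zero and variance one. Its spectral density is $f=|\wh a|^2$. The field is {\it negatively dependent} (ND) if its covariances are absolutely summable and add up to zero. For such a field the terms of
$$S(K):=\sum_{t\in K\cap\Z^\nu}X(t)$$
cancel inside the sampling region $K$, and the main contribution may come from the boundary. This is the {\it edge effect}. We say that $X$ obeys the {\it area law} on a body $D$ if $\Var S(\la D)$ has the order $\la^{\nu-1}$ as $\la\to\infty$.

Edge effects for linear RFs were isolated by Lahiri and Robinson \cite{LR}. They assumed coefficients of power type and expressed the edge variance as the limit of a sum over a boundary layer. Surgailis \cite{S20} considered planar ND fields with coefficients decaying like $(|t_1|^{q_1}+|t_2|^{q_2})^{-1}$, summed over rectangles with sides of order $\la$ and $\la^\gamma$. He showed that edge effects govern the {\it scaling transition}, a change of the limit at a critical $\gamma$ first found under long-range dependence \cite{PuS,PS17}. A spectral version, also for rectangles, is in \cite{S23}. The concluding section of \cite{S20} raises the problem of general sampling regions. It also conjectures that the transition moves to $\gamma=1$ when the dependence axis is oblique, which was proved in \cite{PS21} under long-range dependence.

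In continuous space, surface-order covariances go back to Martin and Yalcin \cite{MY}. For recent results see \cite{SWY,KY,Spo}, and see \cite{AGL} for cubes and balls. Under an absolute first moment condition on the covariance, one can compute the limit one lag at a time.

The present paper asks which linear RFs obey the area law on curved regions, and which other limits are possible. In continuous space the order of the variance can be read off from the decay of the Fourier transform $\wh\1_{\la D}$. On the lattice this transform is replaced by the {\it Dirichlet kernel}
$$\Phi_K(\theta):=\sum_{t\in K\cap\Z^\nu}\e(-t\cdot\theta),\qquad \e(x):=\exp(2\pi\mathrm i x).$$
Pointwise bounds for $\Phi_K-\wh\1_K$ include the Gauss circle problem. We determine instead the range of $L^r$ norms, up to its endpoint, in which $\Phi_K$ is as small as $\wh\1_K$ away from the origin. The consequences for $X$ are expressed through
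\begin{equation}\label{Jp}
J(f):=\int_\T\frac{f(\theta)}{|\theta|^{\nu+1}}\,\d\theta,\qquad
p_*:=\frac{\nu(\nu+1)}{3\nu-1},
\end{equation}
and are summarized in Table 1. Thus $p_*=6/5$ in the plane and $p_*=3/2$ in space.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline
Spectral density&$\la^{1-\nu}\Var S(\la D)$&Scaling limit\\\hline
$f\in L^p$, $p>p_*$, $J(f)<\infty$&tends to a positive constant&white noise on $\partial D$\\\hline
$f\in L^p$, $p>p_*$, $J(f)=\infty$&tends to infinity&bulk or edge type, if any\\\hline
$f\in L^p$, $p<p_*$, $f=0$ near $0$&may be unbounded&\\\hline
\end{tabular}
\caption{Isotropic scaling on positively curved convex bodies. The smoothness assumptions are given in Sec.~2.}
\end{table}

The closest work on the analytic side concerns spectral projectors on tori \cite{GM,DG,GMP}. The idea of combining the decoupling theorem of Bourgain and Demeter \cite{BD} with a count of lattice points in caps comes from \cite{BD} and from those papers. In particular, \cite{DG} estimates the kernel of a thin planar annulus with a loss of $\la^\ep$. This corresponds to the thinnest of the boundary layers used below. For thicker layers such a kernel is dominated by its peak at the origin, so we must exploit cancellation across the layer. An exact variance asymptotic also allows no loss in $\la$. Our counterexample is in the spirit of Jarn\'\i k's curves \cite{Jar}, and the bulk limits are the self-similar Gaussian fields of Dobrushin \cite{Dob}.

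Sec.~2 states the results and Sec.~3 proves them. Sec.~4 treats a fractionally integrated example. Sec.~5 lists what remains open.

\smallskip
{\it Notation.} We put $d:=\nu-1$ and identify $\T:=\R^\nu/\Z^\nu$ with $[-1/2,1/2)^\nu$. Functions on $\T$ are extended periodically. For a compactly supported function $c$ on $\R^\nu$,
$$\wh c(\xi):=\int c(x)\e(-x\cdot\xi)\d x,\qquad \Phi[c](\theta):=\sum_{t\in\Z^\nu}c(t)\e(-t\cdot\theta).$$
We write $\#K$ for the number of lattice points in $K$, $|K|$ for its volume, and $\limfdd$ for convergence of finite-dimensional distributions. The constants $C$ and those in $\ls,\asymp$ do not depend on $\la$ or on the scale parameters. The number $\ep>0$ is arbitrarily small.

\section{Main results}

Let $\cK^2$ and $\cK^\infty$ be the classes of compact convex bodies whose boundary is $C^2$, respectively $C^\infty$, and has everywhere positive Gaussian curvature. Let $\cR_D(\xi)$ be the reciprocal of this curvature at the point with outer normal $\xi/|\xi|$. Let $\cK_*$ consist of those $D\in\cK^2$ for which
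\begin{equation}\label{decay}
|\wh\1_D(\xi)|\ls|\xi|^{-(\nu+1)/2}.
\end{equation}
Then $\cK^\infty\subset\cK_*$, and $\cK_*=\cK^2$ when $\nu=2$; see \eqref{herz} and \eqref{32}. Put
$$\sigma_f^2(n):=\frac1{4\pi^2}\int_\R\frac{f(un)}{u^2}\,\d u .$$
The {\it edge noise} is the centred Gaussian RF with covariance
\begin{equation}\label{edge}
\E V_{\rm edge}(D)V_{\rm edge}(D')=\int_{\partial D\cap\partial D'}\sigma_f^2(n)\,\d\mathcal H^d,
\end{equation}
where $n$ is the outer normal and $\mathcal H^d$ is surface measure. In polar coordinates,
\begin{equation}\label{edgevar}
\Var V_{\rm edge}(D)=\frac1{2\pi^2}\int_{\R^\nu}\frac{f(\theta)\cR_D(\theta)}{|\theta|^{\nu+1}}\,\d\theta\asymp J(f).
\end{equation}
In all statements $X$ is the RF in \eqref{X}.

\begin{thm}\label{T1}{\rm[The area law.]} Let $f\in L^p(\T)$ for some $p>p_*$.

\noindent(i) If $J(f)<\infty$, then
$$\la^{-d/2}S(\la D)\limfdd V_{\rm edge}(D),\qquad D\in\cK_*,$$
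the covariances converge, and the limit variances are positive. If $f(\theta)=O(|\theta|^\alpha)$ at the origin for some $\alpha>1$, the same holds on all of $\cK^2$.

\noindent(ii) If $J(f)=\infty$, then $\la^{-d}\Var S(\la D)\to\infty$ for every $D\in\cK^2$.
\end{thm}

Identify a body $D\in\cK^2$ having $0$ in its interior with the restriction of its gauge function to the unit sphere. These bodies form an open subset of $C^2(\mathbb S^d)$. A property is {\it generic} if it holds on a dense $G_\delta$ subset. Put $\theta_0:=(1/2,\dots,1/2)$ and $\alpha_*:=\nu/p_*=(3\nu-1)/(\nu+1)$.

\begin{thm}\label{T2}{\rm[Sharpness.]} Let $\alpha_*<\alpha<\nu$, and let $f(\theta)\gtrsim|\theta-\theta_0|^{-\alpha}$ near $\theta_0$. Then for generic $D\in\cK^2$,
$$\limsup_{\la\to\infty}\frac{\log\Var S(\la D)}{\log\la}\ge d+\alpha-\alpha_*>d.$$
Consequently, for each $1\le p<p_*$ there is a linear RF with $f\in L^p$ vanishing near the origin which violates the area law on a generic body of $\cK^2$.
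\end{thm}

Theorem \ref{T1} rests on the following estimate. Put $r_*:=2p_*/(p_*-1)=2\nu(\nu+1)/d^2$, so that $r_*=12$ in the plane.

\begin{thm}\label{T3}{\rm[The Dirichlet kernel.]} Let $D\in\cK^2$, $2\le r<r_*$ and $\delta>0$. Then for $\la\ge1$,
\begin{align}
\|\Phi_{\la D}\|_{L^r(\theta\in\T:\,|\theta|\ge\delta)}&\ls_\delta\la^{d/2},\label{K1}\\
\|\Phi_{\la D}-\wh\1_{\la D}\|_{L^r(\T)}&\ls\la^{d/2}.\label{K2}
\end{align}
For $r>r_*$ and $\delta\le1/4$, the bound \eqref{K1} fails for generic $D$.
\end{thm}

The next theorem describes all limits, whatever the normalization $A_\la>0$. Let
$$\mu_\la(\d\xi):=A_\la^{-2}\la^\nu f(\xi/\la)\,\d\xi,\qquad
L(\la):=\int_{\theta\in\R^\nu:\,|\theta|>1/\la}f(\theta)|\theta|^{-\nu-1}\d\theta .$$

\begin{thm}\label{T4}{\rm[Bulk or edge.]} Let $f\in L^p(\T)$, $p>p_*$. Suppose that $A_\la^{-1}S(\la D)\limfdd V(D)$, $D\in\cK^\infty$, where $V$ is not identically zero. Then $V$ is centred Gaussian, and $A_\la$ is equivalent to a regularly varying function of index $H\ge d/2$.

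\noindent(i) If $H>d/2$, then $\mu_\la$ converges vaguely to a measure $\mu$ with $\mu(u\,\cdot)=u^{2(\nu-H)}\mu(\cdot)$, $u>0$, and
$\E V(D)V(D')=\int\wh\1_D\overline{\wh\1_{D'}}\,\d\mu$.

\noindent(ii) If $H=d/2$, then $L$ is slowly varying and $A_\la^2\sim c\la^dL(\la)$ with $c>0$. There is a finite measure $m$ on $\mathbb S^d$ such that $\Var V(D)=\int\cR_D\,\d m$. The variables $V(D)$ and $V(D')$ are independent whenever $D$ and $D'$ have no common tangent hyperplane, for instance when $D'$ lies in the interior of $D$.
\end{thm}

We turn to anisotropic scaling. For $\gamma\in(0,\infty)^\nu$ let $\Lambda:={\rm diag}(\la^{\gamma_1},\dots,\la^{\gamma_\nu})$ and $\gamma_*:=\min_j\gamma_j$. Let $\Pi$ be the projection onto the coordinates with $\gamma_j=\gamma_*$. We consider the model of \cite{S20} in any dimension and with any axes:
\begin{equation}\label{model}
a(t)=a_\infty(Bt)+o(\rho(Bt)^{-1})\quad(|t|\to\infty),\qquad \sum_ta(t)=0,\qquad Q:=\sum_i\frac1{q_i}<1 .
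\end{equation}
Here $q_i>0$, $\rho(u):=\sum_i|u_i|^{q_i}$, and $B$ is an invertible matrix. The function $\rho a_\infty$ is bounded, a.e.\ continuous, and invariant under the dilations $u\mapsto(R^{1/q_i}u_i)_i$, $R>0$.

Let $b_i$ be the $i$th column of $B^{-1}$, and let $\gamma(b_i)$ be the least $\gamma_j$ over the nonzero coordinates of $b_i$. Put
$$\alpha_i:=2q_i(1-Q),\qquad \zeta:=\min\{\gamma_*,\ \min_i\alpha_i\gamma(b_i)\},\qquad I:=\{i:\alpha_i\gamma(b_i)=\zeta\}.$$
Let $\eta_i(\xi):=\lim_{\la\to\infty}\la^{\gamma(b_i)}b_i\cdot\Lambda^{-1}\xi$ for $i\in I$, and $\eta_i:=0$ otherwise. Finally, put
$$f_\gamma(\xi):=|\det B|^{-2}\Big|\int_{\R^\nu}a_\infty(u)\big(\e(-u\cdot\eta(\xi))-1\big)\d u\Big|^2 .$$

\begin{thm}\label{T5}{\rm[Anisotropic scaling.]} Assume \eqref{model} and $\alpha_i\ne1$ for all $i$. Let $D$ range either over $\cK^2$ or over the rectangles $\prod_j(0,x_j]$. Put $2H(\gamma):=\sum_j\gamma_j-\zeta$. Then $\la^{-H(\gamma)}S(\Lambda D)\limfdd V_\gamma(D)$, where $V_\gamma$ is centred Gaussian and
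\begin{equation}\label{Vg}
\E V_\gamma(D)V_\gamma(D')=\int_{\R^\nu}f_\gamma\wh\1_D\overline{\wh\1_{D'}}\,\d\xi
+\1(\zeta=\gamma_*)\int_{\partial D\cap\partial D'}\sigma_f^2(\Pi n)\,\d\mathcal H^d .
\end{equation}
\end{thm}

\begin{rem}\rm Take $\nu=2$ and the exponents $(1,\gamma)$. If $B$ is the identity, the limit changes only at $\gamma=(\alpha_1\wedge1)/(\alpha_2\wedge1)$. So the transition points of \cite[Table 1]{S20} under ND persist on curved regions.

Now let $q_1<q_2$ and let the dependence axis $\R b_1$ be oblique. Then $\gamma(b_1)=\gamma_*$, $\zeta=(\alpha_1\wedge1)\gamma_*$ and $2\notin I$. Hence the limit depends only on the sign of $\gamma-1$. On rectangles it is a multiple of a fractional Brownian sheet, in the extended sense of \cite{S20}. The indices are $((1-\alpha_1)_+/2,\,1/2)$ for $\gamma>1$ and are interchanged for $\gamma<1$. Whenever the multiples are nonzero, the transition therefore occurs at $\gamma=1$, as conjectured in \cite{S20}.
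\end{rem}

\begin{rem}\rm Linearity is used only for asymptotic normality. The covariance statements of Theorems \ref{T1} and \ref{T2} hold for every stationary RF with spectral density $f$.
\end{rem}

\section{Proofs of Theorems \ref{T1}--\ref{T5}}

\subsection{Outline of the proof and preliminaries}

Write $K=\Lambda D$, $K'=\Lambda D'$, $h:=\la^{-\gamma_*}$ and $P:=h\det\Lambda$. Under isotropic scaling $K=\la D$, $P=\la^d$, and $\Pi$ is the identity. For a real even periodic function $f$, define
$$\Gamma_\la(f):=\frac1P\int_\T f\Phi_K\overline{\Phi_{K'}},\qquad
\bar\Gamma_\la(f):=\frac1P\int_{\R^\nu}f\wh\1_K\overline{\wh\1_{K'}},\qquad
\Gamma(f):=\int_{\partial D\cap\partial D'}\sigma^2_f(\Pi n)\,\d\mathcal H^d.$$
For the spectral density, $\Cov(S(K),S(K'))=P\,\Gamma_\la(f)$. We find the limit of $\Gamma_\la(f)$ for smooth $f$ by counting lattice points, and extend it to $L^p$ by Theorem \ref{T3}.

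To prove that theorem, we split $\1_K$ into boundary layers of thickness $1/M$. Each layer is split into caps whose Fourier transforms are concentrated on tubes of volume about one. The number of caps is then a power of $M$, so decoupling loses only $M^\ep$. An arithmetic lemma shows that the tubes overlap little when wrapped around $\T$.

We need a few facts about a bounded convex set $D$. By Parseval's identity, $\int_\T|1-\e(\theta_j)|^2|\Phi_K|^2$ is twice the number of lines in the $j$th coordinate direction which meet $K\cap\Z^\nu$. Also $|D\triangle(D+x)|\ls|x|$. Hence
\begin{equation}\label{L2}
\int_\T|\theta|^2|\Phi_K|^2\d\theta\ls P,\qquad \int_{|\xi|>R}|\wh\1_D|^2\d\xi\ls R^{-1}.
\end{equation}
Selecting the even points of $2K$ gives $\Phi_K(\theta)=2^{-\nu}\sum_{\iota\in\{0,1\}^\nu}\Phi_{2K}((\theta+\iota)/2)$. Iterate this in the term $\iota=0$. The Riemann sums $2^{-j\nu}\Phi_{2^jK}(2^{-j}\theta)$ tend to $\wh\1_K(\theta)$, so
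\begin{equation}\label{dyad}
\Phi_K(\theta)-\wh\1_K(\theta)=\sum_{j\ge1}2^{-j\nu}\sum_{\iota\ne0}\Phi_{2^jK}(2^{-j}\theta+\iota/2).
\end{equation}
For $\theta\in\T$, all arguments on the right are at distance at least $1/4$ from $\Z^\nu$. Thus \eqref{L2} yields
\begin{equation}\label{L2b}
\|\Phi_K-\wh\1_K\|_{L^2(\T)}\ls\sum_{j\ge1}2^{-j\nu/2}(2^{jd}P)^{1/2}\ls P^{1/2}.
\end{equation}
For $D\in\cK^\infty$ with support function $h_D$, the formula of Hlawka and Herz \cite{Hla,Herz} states that, as $|\xi|\to\infty$,
\begin{equation}\label{herz}
\wh\1_D(\xi)=\frac{|\xi|^{-(\nu+1)/2}}{2\pi}\Big(\sum_\pm c_\pm\cR_D(\pm\xi)^{1/2}\,\e(\mp h_D(\pm\xi))+O(|\xi|^{-1})\Big),
\end{equation}
where $c_\pm$ are constants of modulus one.

Next we state the decoupling inequality. Write $x=(y,z)\in\R^d\times\R$. Let $\varphi\in C^2(\R^d)$ have a uniformly continuous Hessian, with eigenvalues bounded above and below by positive constants. Put $g(y):=\la\varphi(y/\la)$. A {\it $w$-cube} is a cube of a grid of side $\la w$ in $\R^d$.

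\begin{prop}\label{dec} Let $2(\nu+1)/d\le r<\infty$, $\beta:=d/2-(\nu+1)/r$ and $0<w\le w'\le1$. Let $\tau$ range over $w$-cubes contained in a cube of side $C\la w'$. Let $c_\tau$ be bounded and supported in $\{y\in3\tau,\ |z-g(y)|\le C\la w^2\}$. Then
$$\Big\|\sum_\tau\wh c_\tau\Big\|_{L^r(\R^\nu)}\ls_\ep(w'/w)^{\beta+\ep}\Big(\sum_\tau\|\wh c_\tau\|_{L^r(\R^\nu)}^2\Big)^{1/2}.$$
The same holds for $\Phi[c_\tau]$ in $L^r(\T)$.
\end{prop}

\pf For quadratic $\varphi$ this is \cite[Theorem 1.1]{BD}, after an affine change of variables and a splitting into $O(1)$ families of disjoint cubes $3\tau$. The general case follows by the iteration of Pramanik and Seeger \cite{PrS}, as in \cite{BD}. Fix a large integer $N$. If $u$ is small enough in terms of $N$, then on the triple of a $u$-cube $g$ is within $\la(u/N)^2$ of its quadratic Taylor polynomial. Passing from $u$-cubes to $u/N$-cubes therefore costs $C_\ep N^{\beta+\ep}$, with $C_\ep$ independent of $N$. Iterate this step. The initial steps and the last incomplete step cost a constant depending on $N$. Now choose $N$ with $C_\ep\le N^\ep$.

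For the periodic version, multiply $\Phi[c_\tau]$ by $\wh\psi(\delta\theta)$, where $0\ne\psi\in C_c^\infty(\R^\nu)$, and let $\delta\to0$. \qed

\begin{prop}\label{clt} Let $A_\la^2\gtrsim P$. If the covariances of $A_\la^{-1}S(\Lambda D_j)$ converge along a sequence $\la\to\infty$, for finitely many bounded convex sets $D_j$, then these variables converge jointly to the corresponding Gaussian vector.
\end{prop}

\pf A linear combination of the $S(\Lambda D_j)$ equals $\sum_sG(s)\varepsilon(s)$, where $\wh G(\theta)=\wh a(-\theta)\Phi(\theta)$ and $\Phi$ is the same combination of the kernels. Write $\wh a=a_0+a_1+a_2$, where $a_0=\wh a\1(|\theta|<\delta)$, $a_1$ is smooth, and $a_2$ is supported in $|\theta|\ge\delta$ with $\|a_2\|_2\le\delta^2$. The Fourier coefficients of $a_1$ are summable and those of $\Phi$ are bounded. By the Cauchy--Schwarz inequality and \eqref{L2},
$$\sup_s|G(s)|\ls\delta^{\nu/2}\|G\|_2+C_\delta+\delta P^{1/2}.$$
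Hence $\sup_s|G(s)|=o(A_\la)$, and Lindeberg's theorem applies. \qed

\subsection{Three auxiliary lemmas}

Let $M\ge1$ and $w:=M^{-\nu/d}$. Let $\tau$ range over the $O(w^{-d})$ $w$-cubes in $\{|y|\le C\la\}$, and let $g'_\tau$ be the gradient of $g$ at the centre of $\tau$. These vectors are bounded and their mutual distances are $\gtrsim w$. For $\xi=(\xi',\xi_\nu)\in\R^d\times\R$, put
$$\|\xi\|_\tau:=\frac{|\xi_\nu|}{M}+\frac{|\xi'+\xi_\nu g'_\tau|}{Mw},\qquad n_\tau:=\#\{\xi:\|\xi\|_\tau\le1\}\ge1 .$$
Since $M(Mw)^d=1$, the tube $\{\|\xi\|_\tau\le1\}$ has volume $\asymp1$. So does the dual slab
$$T_\tau^*:=\{(y,z):|y|\le1/(Mw),\ |z-g'_\tau\cdot y|\le1/M\}.$$

\begin{lem}\label{tubes} Uniformly in $\theta,x\in\R^\nu$,
$$\sum_{k\in\Z^\nu}(1+\|\theta+k\|_\tau)^{-\nu-1}\ls n_\tau,\qquad \#(T^*_\tau+x)\ls n_\tau,\qquad \sum_\tau n_\tau^2\ls w^{-d}\log(2M).$$
\end{lem}

\pf A $\|\cdot\|_\tau$-ball of radius $1/2$ contains at most $n_\tau$ lattice points. Covering $\R^\nu$ by such balls gives the first bound. For the second, majorize the indicator of the slab by a Schwartz function adapted to it, and apply Poisson summation and the first bound.

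For the third bound, note that $Mw\le1$. The plane $k_\nu=0$ therefore contributes $O(1)$ to $n_\tau$. By symmetry it suffices to count triples $(\tau,k,l)$ with $\|k\|_\tau,\|l\|_\tau\le1$ and $1\le l_\nu\le k_\nu\le M$. Fix $k_\nu=i$ and $l_\nu=j$, and let $(i,j)$ be their greatest common divisor. Given $k$, we have $|g'_\tau+k'/i|\le Mw/i$, which leaves $O((M/i)^d)$ cubes $\tau$. For each coordinate $u\le d$,
$$|k_u|\ls i,\qquad|jk_u-il_u|\le2iMw .$$
The integer $jk_u-il_u$ has $O(1+iMw/(i,j))$ possible values. Each value determines $k_u$ modulo $i/(i,j)$, and $k_u$ then determines $l_u$. So there are $O((i,j)+iMw)$ pairs $(k_u,l_u)$. The number of triples is
$$\ls\sum_{j\le i\le M}(M/i)^d\big((i,j)+iMw\big)^d\ls M^d\sum_{j\le i\le M}\frac{(i,j)}{i}+M^{d+2}(Mw)^d\ls M^{\nu}\log(2M),$$
because $\sum_{j\le i}(i,j)/i$ is at most the number of divisors of $i$. Finally, $M^\nu=w^{-d}$. \qed

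The next lemma is the main estimate. Fix $\chi\in C_c^\infty(\R^\nu)$ and $\Psi\in C_c^\infty(\R)$, and put $\chi_\la(x):=\chi(x/\la)$. For $1\le M\le M_*:=\la^{d/(\nu+1)}$, let
$$v:=(\la M)^{-1/2},\qquad s:=w/v=(M_*/M)^{(\nu+1)/(2d)}\ge1 .$$
We shall use the identities
\begin{equation}\label{id}
\la v^2=1/M,\qquad \la v=s/(Mw),\qquad (\la v)^d/M=s^d=\la^{d/2}M^{-(\nu+1)/2}.
\end{equation}
Let $\mathcal N:=\{|y|\le C\la,\ |z-g(y)|\le C/M\}$.

\begin{lem}\label{layer} Let $2(\nu+1)/d\le r<r_*$. There is $\eta>0$ such that, for $1\le M\le M_*$,
$$\|\Phi[c]\|_{L^r(\T)}\ls\la^{d/2}M^{-\eta}$$
in each of the following cases:

(a) $c$ is supported in $\mathcal N$ and $|c|\ls s^{-2}$;

(b) $c(y,z)=\chi_\la(y,z)\,\Psi^{(d)}(M(z-g(y)))$.
\end{lem}

\pf Let $\psi_\tau(y)$ be a smooth partition of unity adapted to the $w$-cubes, with $\psi_\tau$ supported in $2\tau$. It suffices to prove
\begin{equation}\label{cap}
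\|\Phi[\psi_\tau c]\|_r\ls n_\tau s^d .
\end{equation}
Indeed, $1/M\le\la w^2$, so Proposition \ref{dec}, Lemma \ref{tubes} and \eqref{id} then give
$$\|\Phi[c]\|_r\ls w^{-\beta-d/2-\ep}s^d=\la^{d/2}M^{(d/2)(1-r_*/r)+\ep\nu/d}.$$
The proof of \eqref{cap} uses the inequality
$$\vartheta:=2-\beta-\frac d2+\frac dr=2-d+\frac{2\nu}r>2-d+\frac{d^2}{d+2}>0 .$$

{\it Case (a).} Split $\psi_\tau c$ into its restrictions over $O(s^d)$ $v$-cubes. On $2\tau$ we have $|\nabla g-g'_\tau|\ls w$. By \eqref{id}, the support of each piece is therefore covered by $O(s^d)$ translates of $T_\tau^*$, and it contains $O(n_\tau s^d)$ lattice points. Proposition \ref{dec} and the Hausdorff--Young inequality give
$$\|\Phi[\psi_\tau c]\|_r\ls s^{\beta+\ep}\,s^{d/2}\,s^{-2}(n_\tau s^d)^{1-1/r}\le n_\tau s^{d-\vartheta+\ep}.$$
This proves \eqref{cap}. The argument applies to any $O(s^{-2})$ function supported in the part of $\mathcal N$ over $2\tau$.

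\smallskip
{\it Case (b), Step 1: smoothing the surface.} For $\kappa=1,2,4,\dots$, $\kappa\le s$, put $\ell:=\la v/\kappa$. Let $g_\kappa$ be the convolution of $g$ with an even, smooth, compactly supported probability density at scale $\ell$. The Hessian of $g$ is $O(1/\la)$ and $M\ell^2/\la=\kappa^{-2}$, so
\begin{equation}\label{gk}
M|g-g_\kappa|+M\ell|\nabla g-\nabla g_\kappa|\ls\kappa^{-2},\qquad M\ell^{|j|}|\partial^jg_\kappa|\ls_j\kappa^{-2}\quad(|j|\ge2).
\end{equation}
Put $Z_0:=M^{-1}\partial_z$ and
$$U_\kappa(y,z):=\psi_\tau(y)\,\chi_\la(y,g_\kappa(y))\,\Psi(M(z-g_\kappa(y))).$$
For the largest $\kappa$, the difference $\psi_\tau c-Z_0^dU_\kappa$ is $O(\kappa^{-2}+(\la M)^{-1})=O(s^{-2})$. It is covered by Case (a). Write this $U_\kappa$ as the sum of $u_1:=U_1$ and the differences $u_\kappa:=U_\kappa-U_{\kappa/2}$. It remains to prove the summable bound
\begin{equation}\label{kap}
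\|\Phi[Z_0^du_\kappa]\|_r\ls n_\tau s^d\kappa^{-\vartheta+\ep}.
\end{equation}

{\it Step 2: Fourier transforms of the pieces.} Split $u_\kappa=\sum_\sigma u_\sigma$ by a smooth partition of unity adapted to the $\kappa v$-cubes $\sigma$. There are $O((s/\kappa)^d)$ pieces. For a given $\sigma$ put
$$Z_i:=\ell\,(\partial_{y_i}+g'_{\sigma,i}\partial_z),\qquad1\le i\le d,$$
and write $Z^j$ for monomials in $Z_0,\dots,Z_d$.

On $2\sigma$ we have $M\ell|\nabla g-g'_\sigma|\ls M\ell\kappa v=1$. Together with \eqref{gk}, this shows that all $Z$-derivatives of positive order of $M(z-g_\kappa(y))$ are bounded there. So are those of the cutoffs and of $\chi_\la(y,g_\kappa(y))$. These bounds persist when $g_\kappa$ is replaced by a convex combination of $g_\kappa$ and $g_{\kappa/2}$. For $\kappa>1$, write $u_\kappa$ as the integral of the derivative along the segment from $g_{\kappa/2}$ to $g_\kappa$. This produces the factor $M(g_\kappa-g_{\kappa/2})$, which is $O(\kappa^{-2})$ with all its $Z$-derivatives. Hence
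$$|Z^ju_\sigma|\ls_j\kappa^{-2},$$
and $Z^ju_\sigma$ is supported in the part of $\mathcal N$ over $2\sigma$.

Split $Z^ju_\sigma$ over $O(\kappa^d)$ $v$-cubes. Each piece has support of volume $O(s^d)$. By Proposition \ref{dec} and the Hausdorff--Young inequality, $F_\sigma:=\sum_{|j|\le3\nu}|\wh{Z^ju_\sigma}|$ satisfies
\begin{equation}\label{Fs}
\|F_\sigma\|_{L^r(\R^\nu)}\ls\kappa^{\beta+\ep+d/2-2}s^{d-d/r}.
\end{equation}

{\it Step 3: periodization.} The symbols of the $Z_i$ give $|\wh{Z_0^du_\sigma}|\ls\omega_\sigma F_\sigma$, where
$$\omega_\sigma(\xi):=|\xi_\nu/M|^d\big(1+|\xi_\nu|/M+\ell|\xi'+\xi_\nu g'_\sigma|\big)^{-3\nu}\le1 .$$
The points $\ell\xi_\nu g'_\sigma\in\R^d$ have mutual distances $\gtrsim\ell|\xi_\nu|\kappa v=|\xi_\nu|/M$. Therefore
$$|\xi_\nu/M|^d\sum_\sigma\big(1+\ell|\xi'+\xi_\nu g'_\sigma|\big)^{-d-1}\ls(1+|\xi_\nu|/M)^d .$$
Moreover $\ell\ge1/(Mw)$ and $|g'_\sigma-g'_\tau|\ls w$, so $\|\xi\|_\tau\ls|\xi_\nu|/M+\ell|\xi'+\xi_\nu g'_\sigma|$. Since $3\nu=(d+1)+d+(\nu+1)$, we obtain
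$$\sum_\sigma\omega_\sigma(\xi)\ls(1+\|\xi\|_\tau)^{-\nu-1}.$$
Poisson summation, H\"older's inequality and Lemma \ref{tubes} now give
$$|\Phi[Z_0^du_\kappa](\theta)|^r\ls\Big(\sum_{k,\sigma}(\omega_\sigma F_\sigma)(\theta+k)\Big)^r\ls n_\tau^{r-1}\sum_{k,\sigma}F_\sigma(\theta+k)^r .$$
Integrating over $\T$ and using \eqref{Fs}, we bound the left side of \eqref{kap} by a constant times
$$n_\tau(s/\kappa)^{d/r}\kappa^{\beta+\ep+d/2-2}s^{d-d/r}=n_\tau s^d\kappa^{-\vartheta+\ep}.$$
This proves the lemma. \qed

\begin{lem}\label{smooth} Let $D,D'$ both belong to $\cK^2$, or both be rectangles $\prod_j(0,x_j]$. Let $f\in C^\infty(\T)$ be real and even, with $f(0)=0$. Then for every $\gamma$, both $\Gamma_\la(f)$ and $\bar\Gamma_\la(f)$ tend to $\Gamma(f)$.
\end{lem}

\pf Let $\check f(t)$ be the Fourier coefficients of $f$. They are even and add up to zero. Hence $P\Gamma_\la(f)=-\frac12\sum_t\check f(t)N(t)$, where
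$$N(t):=2\#(K\cap K')-\#(K\cap(K'+t))-\#(K\cap(K'-t)).$$
The same formula holds for $\bar\Gamma_\la$ with the quantity $\bar N(t)$ defined by volumes. Both $N(t)$ and $\bar N(t)$ are $O(|t|P)$. Also $\sigma_f^2(n)=-\frac12\sum_t\check f(t)|t\cdot n|$, because $\int_\R(1-\cos2\pi xu)u^{-2}\d u=2\pi^2|x|$. So it suffices to prove, for fixed $t$,
\begin{equation}\label{Nt}
\lim N(t)/P=\lim\bar N(t)/P=\int_{\partial D\cap\partial D'}|\Pi t\cdot n|\,\d\mathcal H^d .
\end{equation}
For rectangles the counts factorize over the coordinates, and \eqref{Nt} follows by expanding the products.

Let $D,D'\in\cK^2$. Since $\Lambda^{-1}t=h\Pi t+o(h)$,
$$\bar N(t)/P=h^{-1}\big(2|D\cap D'|-|D\cap(D'+h\Pi t)|-|D\cap(D'-h\Pi t)|\big)+o(1).$$
Suppose $\Pi t\ne0$, and integrate along lines parallel to it. On a line which meets both bodies in nondegenerate intervals, the limit is $|\Pi t|$ times the number of common endpoints. An endpoint counts negatively if the intervals lie on opposite sides of it. The normals of $D$ and $D'$ agree a.e.\ on $\partial D\cap\partial D'$, since transversal intersections are null and opposite normals occur at one point at most. Dominated convergence proves \eqref{Nt} for $\bar N$.

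To compare $N$ with $\bar N$, we use the classical bound (cf.\ \cite{Pod})
\begin{equation}\label{32}
|\wh\1_E(\xi)|\ls_R|\xi|^{-3/2}
\end{equation}
for any intersection $E$ of balls of radii at most $R$. To see it, slice $E$ by two-dimensional planes parallel to $\xi$. In a slice, the length of the chord orthogonal to $\xi$ is a concave function on an interval. It is $O(\Delta^{1/2})$, where $\Delta$ is the distance to the endpoints, because the slice is an intersection of discs of radii at most $R$. Its derivative is thus monotone and $O(\Delta^{-1/2})$. Integrate by parts, and use the second mean value theorem where $\Delta>1/|\xi|$.

By Blaschke's rolling theorem, $E=D\cap(D'+x)$ is an intersection of balls of one fixed radius $R$. Let $E_\pm$ be the intersections of the concentric balls of radii $R\pm\delta h$. Then $|E_+\setminus E_-|\ls\delta h$. The function $\1_E$ lies between the mollifications of $\1_{E_-}$ and $\1_{E_+}$ at scale $\delta h$. Poisson summation, \eqref{32} and $h|\Lambda k|\ge|k|$ give
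$$\big|\#(\Lambda E)-|\Lambda E|\big|\ls\delta P+C_\delta h^{1/2}P,$$
uniformly in $x$. Hence $N(t)-\bar N(t)=o(P)$. \qed

\subsection{Proof of Theorem \ref{T3}}

We may assume $r\ge2(\nu+1)/d$. By compactness it suffices to prove \eqref{K1} in a neighbourhood of a given $\theta_1\in\T\setminus\{0\}$.

For each $x\in\partial D$, the lattice $\Z^\nu$ has a basis of vectors not tangent to $\partial D$ at $x$: add a non-tangent coordinate vector to each tangent one. Some vector $k$ of this basis satisfies $k\cdot\theta_1\notin\Z$. A change of variables in $GL_\nu(\Z)$ makes $\pm k$ the last coordinate vector and preserves the measure on $\T$. In these variables $D=\{z\ge\varphi(y)\}$ near $x$, and $|1-\e(\theta_\nu)|\gtrsim1$ near $\theta_1$. After shrinking the neighbourhood of $x$, we can extend $\varphi$ to $\R^d$ as required in Proposition \ref{dec}, by cutting off its second-order Taylor remainder.

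A partition of unity now writes $\1_{\la D}$ as the dilation of a $C_c^\infty$ function plus finitely many terms of the form
$$\chi_\la(y,z)\,Y(z-g(y)),\qquad Y:=\1_{[0,\infty)} .$$
The smooth term contributes $O(1)$ near $\theta_1$, by Poisson summation.

Choose $\psi\in C_c^\infty(\R)$ with integral one and with vanishing moments of orders $1,\dots,d$. Put $Y_M:=Y*M\psi(M\,\cdot)$. Then $Y_2-Y_1=\Psi^{(d)}$ for some $\Psi\in C_c^\infty(\R)$. If $M_0$ is the largest power of two not exceeding $M_*$, then
$$Y=Y_1+\sum_{M=1,2,4,\dots,M_0/2}\Psi^{(d)}(M\,\cdot)+(Y-Y_{M_0}).$$
By Lemma \ref{layer}(b), the middle terms contribute $O(\la^{d/2}\sum_MM^{-\eta})=O(\la^{d/2})$. The last term is covered by Lemma \ref{layer}(a) with $M=M_0$, since then $s\asymp1$.

For the first term, let $\nabla_z$ be the unit backward difference in $z$. It multiplies $\Phi[c]$ by $1-\e(-\theta_\nu)$, so near $\theta_1$ we may replace $\chi_\la Y_1(z-g)$ by $\nabla_z^\nu[\chi_\la Y_1(z-g)]$. By the Leibniz rule, the latter is the sum of three functions:
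\begin{itemize}
\item $\chi_\la\cdot(\nabla_z^\nu Y_1)(z-g)$. Lemma \ref{layer}(b) applies with $M=1$, because $\nabla_z^\nu Y_1$ is the $d$th derivative of a $C_c^\infty$ function.
\item An $O(1/\la)$ function supported in $|y|\le C\la$, $|z-g|\le C$. Lemma \ref{layer}(a) applies with $M=1$ and $s^2=\la$.
\item An $O(\la^{-\nu})$ function supported in $|x|\le C\la$. It contributes $O(1)$.
\end{itemize}
This proves \eqref{K1}. By \eqref{dyad} and \eqref{K1}, the left side of \eqref{K2} is
$$\ls\sum_{j\ge1}2^{-j\nu+j\nu/r}(2^j\la)^{d/2}\ls\la^{d/2}.$$
Finally, if $r>r_*$, then $p:=r/(r-2)<p_*$. By H\"older's inequality, \eqref{K1} fails for the bodies given by Theorem \ref{T2}, whose proof below does not use the present theorem. \qed

\subsection{Proof of Theorem \ref{T1}}

We may assume $p<\infty$. Then $r:=2p/(p-1)$ lies in $(2,r_*)$. For an even function $f_1\in L^p(\T)$ vanishing on $|\theta|<\delta$, H\"older's inequality and \eqref{K1} give $|\Gamma_\la(f_1)|\ls_\delta\|f_1\|_p$. By \eqref{edgevar}, $\Gamma(f_1)$ obeys the same bound. Smooth functions are dense in this class, so Lemma \ref{smooth} yields
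\begin{equation}\label{far}
\Gamma_\la(f^\delta)\to\Gamma(f^\delta),\qquad\text{where } f^\delta:=f\1(|\theta|\ge\delta),\quad f_\delta:=f-f^\delta\quad\text{on }\T.
\end{equation}
For $D=D'$ we have $\Gamma_\la(f)\ge\Gamma_\la(f^\delta)$ and $\Gamma(f^\delta)\asymp J(f^\delta)$. Letting $\delta\to0$ proves (ii).

For (i), take $D=D'\in\cK_*$. By \eqref{K2} and \eqref{decay},
$$\Gamma_\la(f_\delta)\ls\la^{-d}\int_\T f_\delta|\wh\1_K|^2+\|f_\delta\|_p\ls J(f_\delta)+\|f_\delta\|_p .$$
This tends to zero with $\delta$, uniformly in $\la$. If $D\in\cK^2$ and $f=O(|\theta|^\alpha)$, then \eqref{L2} on dyadic annuli gives the same bound with $\delta^{\alpha-1}$ in place of $J(f_\delta)$. For $D\ne D'$ use the Cauchy--Schwarz inequality. With \eqref{far}, this shows $\Gamma_\la(f)\to\Gamma(f)$. Proposition \ref{clt} and \eqref{edgevar} complete the proof. \qed

\subsection{Proof of Theorem \ref{T2}}

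Fix $b<d+\alpha-\alpha_*$. Let $\mathcal U_j$ be the set of bodies $D$ such that, for some $\la>j$, the boundary of $\la D$ contains no lattice point and $\Var S(\la D)>\la^b$. This set is open. By Baire's theorem it suffices to show that it is dense.

Fix $D$, with gauge function $G$. For large $\la_0$ put
$$M:=\la_0^{d/(\nu+1)},\qquad w:=M^{-\nu/d},\qquad\delta:=\la_0^{-\ep}/M .$$
Then $\la_0w^2=1/M$ and $\la_0^d/M=w^{-d}$. By the pigeonhole principle there is $\la\in[\la_0,2\la_0]$ for which the shell $\{\la<G\le\la+\delta\}$ contains $\gtrsim\la^d\delta\asymp\la^{-\ep}w^{-d}$ lattice points.

Cover $\partial D$ by finitely many graphs over coordinate hyperplanes. In each chart, the part of the shell over a $w$-cube $\tau$ is covered by $O(1)$ translates of $T^*_\tau$. It thus contains $O(n_\tau)$ lattice points. By Lemma \ref{tubes} and the Cauchy--Schwarz inequality, $\gtrsim\la^{-2\ep}w^{-d}/\log\la$ cubes are occupied. We can therefore choose at least $\la^{-3\ep}w^{-d}$ lattice points of the shell whose directions are $3w$-separated.

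On the spherical cap of radius $w$ around each chosen direction, subtract from $G$ a multiple of a standard bump. Increase the multiple until a new lattice point enters the body dilated by $\la$. This happens at a height $O(\delta/\la)$. If several points enter together, their directions differ. In that case stop slightly earlier and add a narrow bump, arbitrarily small in $C^2$, which admits exactly one of them.

These modifications have disjoint supports and $C^2$ norms $O(\delta/(\la w^2))=O(\la^{-\ep})$. Keep those whose new points have the more frequent parity of $t_1+\dots+t_\nu$. We obtain $\widetilde D\in\cK^2$, arbitrarily close to $D$, such that $\la\widetilde D\setminus\la D$ contains $N\gtrsim\la^{-3\ep}w^{-d}$ lattice points, all with the same value of $\e(t\cdot\theta_0)$. Hence $|\Phi_{\la\widetilde D}-\Phi_{\la D}|\ge N/2$ on a ball of radius $\asymp1/\la$ around $\theta_0$, and
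$$\Var\big(S(\la\widetilde D)-S(\la D)\big)\gtrsim N^2\la^{\alpha-\nu}\gtrsim\la^{2\nu d/(\nu+1)-\nu+\alpha-6\ep}=\la^{d+\alpha-\alpha_*-6\ep}.$$
For small $\ep$ and large $\la_0$, one of $S(\la D)$ and $S(\la\widetilde D)$ has variance greater than $\la^b$. A slight increase of $\la$ removes all lattice points from the boundary without changing the sum. So $D$ or $\widetilde D$ belongs to $\mathcal U_j$.

For the last assertion take $\alpha\in(\alpha_*,\nu/p)$, $f=|\theta-\theta_0|^{-\alpha}\1(|\theta-\theta_0|<1/4)$ with the distance of $\T$, and $\wh a=\sqrt f$. The coefficients are real because $f$ is even. \qed

\subsection{Proof of Theorem \ref{T4}}

{\it Step 1: removing the lattice.} Put
$$W(\la):=\la^d\int_{\R^\nu}\frac{f(\theta)\,\d\theta}{(\la^{-1}+|\theta|)^{\nu+1}}=A_\la^2\int\frac{\mu_\la(\d\xi)}{(1+|\xi|)^{\nu+1}}\gtrsim\la^d .$$
By \eqref{decay} and Lemma \ref{smooth}, the density argument for \eqref{far} also gives $\bar\Gamma_\la(f^\delta)\to\Gamma(f^\delta)$. By \eqref{K2}, \eqref{decay} and the Cauchy--Schwarz inequality,
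$$|\Gamma_\la(f_\delta)-\bar\Gamma_\la(f_\delta)|\ls\big(\|f_\delta\|_p\,\la^{-d}W(\la)\big)^{1/2}+\|f_\delta\|_p .$$
Since $\delta$ is arbitrary,
\begin{equation}\label{tr}
\Cov(S(\la D),S(\la D'))=A_\la^2\int\wh\1_D\overline{\wh\1_{D'}}\,\d\mu_\la+o(W(\la)).
\end{equation}

{\it Step 2: the normalization.} By Theorem \ref{T1}, $\Var S(\la D)\gtrsim\la^d$. Proposition \ref{clt} shows that the standardized sum is asymptotically normal, so tightness gives $\Var S(\la D)=O(A_\la^2)$. Applying the proposition along subsequences, we see that $V$ is centred Gaussian and that the covariances converge.

Choose $D_0$ with $V(D_0)\ne0$, and put $U(\la):=\Var S(\la D_0)\sim cA_\la^2$. The ratio $U(u\la)/U(\la)$ has a finite limit for every $u>0$. This limit is positive, as is seen by considering $1/u$. Thus $U$ varies regularly with an index $2H\ge d$, and $V(u\,\cdot)$ has the law of $u^HV$.

Consider the average
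$$E_{D,D'}(\xi):=\int_1^2u^{-d}\,\wh\1_{uD}(\xi)\overline{\wh\1_{uD'}(\xi)}\,\d u .$$
Integrating the oscillating terms of \eqref{herz} gives
\begin{equation}\label{av}
E_{D,D}(\xi)=\frac{\cR_D(\xi)+\cR_D(-\xi)+O(|\xi|^{-1})}{4\pi^2|\xi|^{\nu+1}},\qquad E_{D,D'}(\xi)=O(|\xi|^{-\nu-2}),
\end{equation}
the latter when $D$ and $D'$ have no common tangent hyperplane. The function $E_{D,D}$ is continuous, and it is positive because $\wh\1_D$ is analytic with $\wh\1_D(0)\ne0$. So $E_{D,D}\asymp(1+|\xi|)^{-\nu-1}$. Average \eqref{tr} for $D_0$ over the scales $u\la$, $1\le u\le2$, and use the uniform convergence theorem for $U$. This gives $W(\la)\asymp A_\la^2$. Consequently
\begin{equation}\label{lim}
\int\wh\1_D\overline{\wh\1_{D'}}\,\d\mu_\la\to\E V(D)V(D'),\qquad\int(1+|\xi|)^{-\nu-1}\d\mu_\la=O(1).
\end{equation}

{\it Step 3: the two cases.} Take $D'=D+x$ in \eqref{lim}. The Fourier transforms of the measures $|\wh\1_D|^2\mu_\la$ converge pointwise and boundedly, so these measures converge vaguely. Taking small balls $D$ shows that $\mu_\la$ has a vague limit $\mu$. The identity $\mu_\la(u\,\cdot)=u^{2\nu}(A_{\la/u}/A_\la)^2\mu_{\la/u}(\cdot)$ shows that $\mu$ is homogeneous of degree $2(\nu-H)$. By Fatou's lemma, $\mu$ integrates $(1+|\xi|)^{-\nu-1}$.

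Let $H>d/2$. Then
$$\int_{|\xi|>R}|\xi|^{-\nu-1}\d\mu_\la=A_\la^{-2}\la^dL(\la/R)\ls A_\la^{-2}R^dW(\la/R),$$
and the upper limit of the right side is $O(R^{d-2H})$. So we may pass to the limit in \eqref{lim}, which proves (i).

Let $H=d/2$. Then $\mu$ has degree $\nu+1$, and its integrability forces $\mu=0$. Let $m_\la$ be the radial projection to $\mathbb S^d$ of the even measure $(2\pi^2)^{-1}|\xi|^{-\nu-1}\1(|\xi|>1)\mu_\la$. By self-similarity and \eqref{lim},
$$\E V(D)V(D')=\lim\int E_{D,D'}\,\d\mu_\la .$$
Bounded sets contribute nothing to this limit. So \eqref{av} gives the asserted independence, and also $\Var V(D)=\lim\int\cR_D\,\d m_\la$. Take for $m$ any weak limit point of $m_\la$. It is nonzero because $V$ is. For the unit ball we get $A_\la^{-2}\la^dL(\la)\to2\pi^2m(\mathbb S^d)$, which proves (ii). \qed

\subsection{Proof of Theorem \ref{T5}}

We have $t\cdot\theta=\sum_i(Bt)_i(b_i\cdot\theta)$ and $\wh a(\theta)=\sum_ta(t)(\e(-t\cdot\theta)-1)$. For $R\ge1$, the set $\{\rho(Bt)\le R\}$ contains $O(R^Q)$ lattice points. Fix $\alpha\in(1,2)$ smaller than every $\alpha_i>1$. For bounded $x\in\R$,
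\begin{equation}\label{sh}
\sum_t|a(t)|\min(1,|x(Bt)_i|)\ls\sum_{j\ge0}2^{-j(1-Q)}\min(1,|x|2^{j/q_i})\ls|x|^{(\alpha_i\wedge\alpha)/2}.
\end{equation}
Thus $f$ is continuous, and near the origin
\begin{equation}\label{fb}
f(\theta)\ls\sum_{i:\,\alpha_i<1}|b_i\cdot\theta|^{\alpha_i}+|\theta|^\alpha .
\end{equation}

We claim that $\la^\zeta f(\Lambda^{-1}\xi)\to f_\gamma(\xi)$. By \eqref{sh}, deleting the terms $i\notin I$ from the phase changes $\wh a(\Lambda^{-1}\xi)$ by $o(\la^{-\zeta/2})$. Substitute $(Bt)_i=R^{1/q_i}u_i$, where $R^{1-Q}=\la^{\zeta/2}$. Then $R^{1/q_i}=\la^{\gamma(b_i)}$ for $i\in I$. After multiplication by $\la^{\zeta/2}$, the remaining sum is, up to the $o$-term of \eqref{model}, a Riemann sum for $|\det B|^{-1}\int a_\infty(u)(\e(-u\cdot\eta(\xi))-1)\d u$. It converges on each set $N^{-1}\le\rho(u)\le N$. The rest is uniformly small for large $N$, by the dyadic bounds in \eqref{sh} and because $\alpha_i<1$ for $i\in I$. This proves the claim.

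Split $f=f_\delta+f^\delta$ by a continuous even cutoff which equals one on $|\theta|\le\delta/2$ and vanishes for $|\theta|\ge\delta$. The normalized covariance is $\la^{\zeta-\gamma_*}\Gamma_\la(f)$.

By \eqref{L2}, Lemma \ref{smooth} and uniform approximation, $\Gamma_\la(f^\delta)\to\Gamma(f^\delta)$. If $\zeta<\gamma_*$, this part is negligible. If $\zeta=\gamma_*$, then $\Pi b_i=0$ whenever $\alpha_i<1$. So $\sigma^2_f(\Pi n)$ is bounded by \eqref{fb}, and $\Gamma(f^\delta)\to\Gamma(f)$ as $\delta\to0$. This is the second term of \eqref{Vg}.

In the part with $f_\delta$, first replace $\Phi_K,\Phi_{K'}$ by $\wh\1_K,\wh\1_{K'}$. We get
\begin{equation}\label{near}
\int_{|\Lambda^{-1}\xi|<\delta}\la^\zeta f_\delta(\Lambda^{-1}\xi)\,\wh\1_D\overline{\wh\1_{D'}}\,\d\xi .
\end{equation}
By \eqref{fb}, on this domain
$$\la^\zeta f_\delta(\Lambda^{-1}\xi)\ls\sum_{i:\,\alpha_i<1}|\xi|^{\alpha_i}+h^{-1}\min(\delta,h|\xi|)^\alpha .$$
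By \eqref{L2}, the part $|\xi|>N$ of \eqref{near} is $O(\sum_{\alpha_i<1}N^{\alpha_i-1}+\delta^{\alpha-1})$. On $|\xi|\le N$, dominated convergence applies. So \eqref{near} is bounded, and it tends to the first term of \eqref{Vg} as $\la\to\infty$ and then $\delta\to0$. By \eqref{L2b} and the Cauchy--Schwarz inequality, the replacement costs $O(\sup f_\delta^{1/2})$, which vanishes with $\delta$. Proposition \ref{clt} completes the proof. \qed

\section{Fractionally integrated RFs with a cyclical component}

Let $\phi(\theta):=\nu^{-1}\sum_j\cos2\pi\theta_j$ be the symbol of the simple random walk. Consider the RF \eqref{X} with
$$\wh a=(1-\phi)^{-d_1}(1+\phi)^{-d_2},\qquad d_1<0\le d_2<\nu/4 .$$
For $\nu=2$ and $d_2=0$ this is the isotropic fractionally integrated field of \cite{S20}. A positive $d_2$ adds a chessboard pattern with long memory. We have $f\asymp|\theta|^{4|d_1|}$ at the origin and $f\asymp|\theta-\theta_0|^{-4d_2}$ at $\theta_0$.

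Let $4d_2<\alpha_*$. By Theorem \ref{T1}, the area law holds on every body of $\cK^2$ if $d_1<-1/4$, and on none if $d_1\ge-1/4$. Let $4d_2>\alpha_*$. By Theorem \ref{T2}, it fails on a generic body, however negative $d_1$ is. In the plane this second transition occurs at $d_2=5/12$.

The second transition is caused by the lattice. Indeed, the mean of $\Var S(\la D+x)$ over $x\in[0,1]^\nu$ equals $\la^d\bar\Gamma_\la(f)$. For $D\in\cK_*$ this is $O(\la^d)$ as soon as $J(f)<\infty$, whatever the value of $d_2$.

\section{Concluding remarks}

The area law on curved regions is governed by two separate conditions. One is the integral test $J(f)<\infty$ at zero frequency. The other is the integrability exponent $p_*$, which controls resonance between the lattice and the boundary. We have not settled the endpoint $p=p_*$. Theorem \ref{T5} leaves out the values $\alpha_i=1$, as does \cite{S20}.

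Sharpness of $p_*$ is proved for the class $\cK^2$. For smoother bodies the threshold may be lower, and finding it is a lattice point problem. Suppose that the area law holds on the unit disc for every spectral density in $L^p$ vanishing near the origin, where $p>1$. The uniform boundedness principle gives \eqref{K1} with $r=2p/(p-1)$. A local Bernstein inequality and \eqref{dyad} at $\theta=0$ then bound the error in the circle problem by $O(\la^{3/2-1/p})$. Thus $p=6/5$ corresponds to Sierpi\'nski's exponent $2/3$, and the range $p>1$ would imply the conjectured exponent $1/2+\ep$.

It would also be of interest to extend Theorem \ref{T3} to anisotropic dilations, with a view to removing the assumption \eqref{model} from Theorem \ref{T5}.

\begin{thebibliography}{99}\small
\bibitem{AGL} Adhikari, K., Ghosh, S. and Lebowitz, J.L. (2021). Fluctuation and entropy in spectrally constrained random fields. {\it Comm. Math. Phys.} 386.
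\bibitem{BD} Bourgain, J. and Demeter, C. (2015). The proof of the $l^2$ decoupling conjecture. {\it Ann. of Math.} 182, 351--389.
\bibitem{DG} Demeter, C. and Germain, P. (2024). $L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus. arXiv:2306.14286.
\bibitem{Dob} Dobrushin, R.L. (1979). Gaussian and their subordinated self-similar random generalized fields. {\it Ann. Probab.} 7, 1--28.
\bibitem{GM} Germain, P. and Rydin Myerson, S.L. (2022). Bounds for spectral projectors on tori. {\it Forum Math. Sigma} 10.
\bibitem{GMP} Germain, P., Rydin Myerson, S.L. and Pezzi, D. (2025). Bounds for spectral projectors on the three-dimensional torus. arXiv:2508.05573.
\bibitem{Herz} Herz, C.S. (1962). Fourier transforms related to convex sets. {\it Ann. of Math.} 75, 81--92.
\bibitem{Hla} Hlawka, E. (1950). \"Uber Integrale auf konvexen K\"orpern I. {\it Monatsh. Math.} 54, 1--36.
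\bibitem{Jar} Jarn\'\i k, V. (1926). \"Uber die Gitterpunkte auf konvexen Kurven. {\it Math. Z.} 24, 500--518.
\bibitem{KY} Krishnapur, M. and Yogeshwaran, D. (2024). Stationary random measures: covariance asymptotics, variance bounds and central limit theorems. arXiv:2411.08848.
\bibitem{LR} Lahiri, S.N. and Robinson, P.M. (2016). Central limit theorems for long range dependent spatial linear processes. {\it Bernoulli} 22, 345--375.
\bibitem{MY} Martin, Ph.A. and Yalcin, T. (1980). The charge fluctuations in classical Coulomb systems. {\it J. Stat. Phys.} 22, 435--463.
\bibitem{PS17} Pilipauskait\.e, V. and Surgailis, D. (2017). Scaling transition for nonlinear random fields with long-range dependence. {\it Stochastic Process. Appl.} 127, 2751--2779.
\bibitem{PS21} Pilipauskait\.e, V. and Surgailis, D. (2020). Scaling limits of linear random fields on $\Z^2$ with general dependence axis. arXiv:2002.11453.
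\bibitem{Pod} Podkorytov, A.N. (1991). The asymptotic of a Fourier transform on a convex curve. {\it Vestnik Leningrad Univ. Math.} 24, 57--65.
\bibitem{PrS} Pramanik, M. and Seeger, A. (2007). $L^p$ regularity of averages over curves and bounds for associated maximal operators. {\it Amer. J. Math.} 129, 61--103.
\bibitem{PuS} Puplinskait\.e, D. and Surgailis, D. (2015). Scaling transition for long-range dependent Gaussian random fields. {\it Stochastic Process. Appl.} 125, 2256--2271.
\bibitem{SWY} Sodin, M., Wennman, A. and Yakir, O. (2023). The random Weierstrass zeta function II. Fluctuations of the electric flux through rectifiable curves. {\it J. Stat. Phys.} 190.
\bibitem{Spo} Spodarev, E. Integrated hyperuniform infinitely divisible moving averages: a geometry-driven hierarchy of limit laws. arXiv:2407.06806.
\bibitem{S20} Surgailis, D. (2020). Scaling transition and edge effects for negatively dependent linear random fields on $\Z^2$. {\it Stochastic Process. Appl.} 130; arXiv:1904.05134.
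\bibitem{S23} Surgailis, D. (2023). Scaling transition for singular linear random fields on $\Z^2$: spectral approach. arXiv:2301.02015.
\end{thebibliography}
\end{document}
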